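\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Multiples of discrete polymatroids]
{Symmetric Exchange Relations for Multiples of Discrete Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

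\begin{abstract}
The symmetric exchange relations need not generate the toric ideal of a
discrete polymatroid $P$. We show that they do generate the toric ideal of
the multiple $dP$ for every $d\geq 2$ if $P$ is representable over some
field, and for every $d\geq r^2$ if $P$ is an arbitrary discrete polymatroid
of rank $r\geq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\eps_1,\ldots,\eps_n$ be the unit vectors of $\ZZ^n$, let $u(i)$ be the
$i$th component of a vector $u$, and let $|u|$ be the sum of its components.
A {\em discrete polymatroid} $P$ of rank $r$ on $[n]=\{1,\ldots,n\}$ consists
of the vectors of $\ZZ_+^n$ lying below some member of a nonempty set
$B\subset\ZZ_+^n$, the set of {\em bases}, for which
\begin{enumerate}
\item[(i)] $|u|=r$ for all $u\in B$;
\item[(ii)] whenever $u,v\in B$ and $u(i)>v(i)$, some $j$ with $u(j)<v(j)$
has $u-\eps_i+\eps_j\in B$.
\end{enumerate}
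Herzog and Hibi \cite[Theorem 4.1]{HH} showed that in (ii) one can also
require $v+\eps_i-\eps_j\in B$. The passage from $(u,v)$ to
$(u',v')=(u-\eps_i+\eps_j,\,v+\eps_i-\eps_j)$ is then called a
{\em symmetric exchange}.

Let $K$ be a field. The {\em base ring} $K[B]$ is generated by the monomials
$t^u$ with $u\in B$, and the {\em toric ideal} $I_B$ is the kernel of the map
$K[x_u : u\in B]\to K[B]$, $x_u\mapsto t^u$. Each symmetric exchange gives a
{\em symmetric exchange relation} $x_ux_v-x_{u'}x_{v'}\in I_B$. That these
relations generate $I_B$ was conjectured by White \cite{White} for matroids
and by Herzog and Hibi for discrete polymatroids. In \cite[Theorem 5.3]{HH}
the second conjecture is reduced to the first, and is proved when $B$ has the
strong exchange property. Later the conjecture was verified for graphic
matroids \cite{Blasiak}, for strongly base orderable matroids \cite{LM} and
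for sums of polymatroids with the strong exchange property \cite{Nicklasson}.
For every matroid it holds up to saturation \cite{LM}, and in all degrees
beyond a bound depending on the rank \cite{Lason}.

Nevertheless the conjecture is false: Larson \cite{Larson} found a binary
matroid of rank $9$ which violates it. Ercan \cite{Ercan} has since proved
it for further classes, among them regular and split matroids and their
multiples, and has shown that it holds for all proper multiples of Larson's
matroid. Here the {\em multiple} $dP$ is the discrete polymatroid whose set of
bases is
\[
dB=\{u_1+\cdots+u_d : u_1,\ldots,u_d\in B\},
\]
so that $K[dB]$ is the $d$th Veronese subring of $K[B]$.

We prove that doubling restores the conjecture for every representable
polymatroid. Recall that $P$ is {\em representable} over a field $\FF$ if its
ground set rank function has the form $\rho(X)=\dim\sum_{i\in X}U_i$ for
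subspaces $U_1,\ldots,U_n$ of an $\FF$-vector space. The field $\FF$ is
arbitrary and unrelated to $K$. Our main result is

\medskip
\noindent
{\bf Theorem \ref{main}.}
{\em Let $d\geq 2$, and let $P$ be a discrete polymatroid which is
representable over some field, or has rank at most $\sqrt d$, or is a sum of
such polymatroids. Then any two sequences of $k$ bases of $dP$ with the same
sum can be transformed into each other by symmetric exchanges. In particular,
$I_{dB}$ is generated by symmetric exchange relations.}
\medskip

The sequences are ordered, as in the strongest of White's conjectures. By
Larson's example the range $d\geq2$ for representable polymatroids is best
possible.

Call two vectors {\em adjacent} if they differ by some $\eps_i-\eps_j$. A set
of vectors is {\em connected} if adjacency makes it a connected graph. Theorem
\ref{main} is derived from the following statement about $P$ itself, which is
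a part of Theorem \ref{connected}.

\medskip
\noindent
{\bf Theorem.}
{\em Let $P$ be representable, and let $a,b\geq1$ with $a+b\geq3$. Then for
each $w\in(a+b)B$ the set $\{u\in aB : w-u\in bB\}$ is connected.}
\medskip

The one excluded case $a=b=1$ is where Larson's example lies. For a
nonrepresentable $P$ of rank $r$ we do not settle the range $2\leq d<r^2$ in
general.

Section 1 recalls the facts we use. In Section 2 we show that adjacent vectors
of $tB$ have decompositions which differ in only two summands. Section 3
contains a degree estimate for cycles of polynomials on a lattice of flats. In
Section 4 this estimate and a Koszul complex yield the connectedness theorem
for matroids. Finally, Section 5 returns to polymatroids and their toric
ideals.

\section{Polymatroids and matroids}

This section fixes notation and lists known results; see \cite{HH},
\cite{Oxley} and \cite{Welsh}. For $u\in\ZZ^n$ and $X\subset[n]$ put
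$u(X)=\sum_{i\in X}u(i)$. The ground set rank function of $P$ is
$\rho(X)=\max\{u(X):u\in P\}$. We set $0B=\{0\}$.

\begin{Proposition}[{\cite[Propositions 1.2, 1.4 and Theorem 3.4]{HH}}]
\label{sum}
A discrete polymatroid consists of all $u\in\ZZ_+^n$ with $u(X)\leq\rho(X)$
for every $X$. If $P_1$ and $P_2$ are discrete polymatroids on $[n]$, then
$P_1+P_2$ is a discrete polymatroid, with set of bases $B_1+B_2$ and ground
set rank function $\rho_1+\rho_2$.
\end{Proposition}

Let $M$ be a matroid on $E$ with rank function $\rho$ and closure $\cl$. We
write $X+e$ and $X-e$ for $X\cup\{e\}$ and $X\setminus\{e\}$. We say that a
base $A$ {\em spans} a flat $T$ if $\cl(A\cap T)=T$. If $A$ spans $T$ and
$T'$, then it spans $T\cap T'$ and $\cl(T\cup T')$, and
$\rho(T)+\rho(T')=\rho(T\cap T')+\rho(T\cup T')$.

Part (a) of the next statement is the matroid union theorem, and part (b) is
Greene's multiple exchange theorem \cite{Greene}.

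\begin{Proposition}
\label{classical}
{\em (a)} The unions of $t$ independent sets of $M$ are the independent sets
of a matroid with rank function
$X\mapsto\min_{Y\subset X}(|X\setminus Y|+t\rho(Y))$. In particular, $X$ is
such a union if and only if $|X\cap T|\leq t\rho(T)$ for all flats $T$.

{\em (b)} If $A$ and $A'$ are disjoint bases and $X\subset A$, then there is
$Y\subset A'$ for which $(A\setminus X)\cup Y$ and $(A'\setminus Y)\cup X$
are bases.
\end{Proposition}

We pass from polymatroids to matroids in the usual way. Given $w\in\ZZ_+^n$,
let $E$ be a disjoint union of sets $E_1,\ldots,E_n$ with $|E_i|=w(i)$, and put
$\pi(X)=(|X\cap E_1|,\ldots,|X\cap E_n|)$ for $X\subset E$.

\begin{Lemma}
\label{natural}
The sets $X\subset E$ with $\pi(X)\in P$ are the independent sets of a matroid
$M(w)$. If $P$ is representable, then so is $M(w)$. If $w$ lies above a base
of $P$, then $X$ is a disjoint union of $t$ bases of $M(w)$ if and only if
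$\pi(X)\in tB$.
\end{Lemma}

\begin{proof}
The first assertion follows from \cite[Theorem 2.3(b)]{HH}, and the last one
is clear. If $P$ is represented by $U_1,\ldots,U_n$, extend the field to an
infinite one and assign to the elements of $E_i$ generic vectors of $U_i$. By
Rado's theorem on independent transversals, the vectors assigned to $X$ are
independent if and only if $\pi(X)(Y)\leq\dim\sum_{i\in Y}U_i$ for all
$Y\subset[n]$, that is, if and only if $\pi(X)\in P$.
\end{proof}

\section{Decompositions with common bases}

In this section no representability is assumed. Let $A_1,\ldots,A_t$ be
disjoint bases of a matroid and let $Z$ be a flat. A {\em redistribution
inside $Z$} replaces them by disjoint bases with the same union, leaving each
set $A_a\setminus Z$ unchanged. It preserves the numbers $|A_a\cap Z'|$ for all
flats $Z'\supset Z$, and hence the property that $A_a$ spans $Z'$.

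\begin{Lemma}
\label{idle}
Let $t\geq3$, let $Z$ be a flat spanned by $A_c$, and let $x\in Z$. Suppose
that no flat $T$ with $x\in T\subset Z$ is spanned by all of $A_1,\ldots,A_t$.
Then after a redistribution inside $Z$ there is an index $i\neq c$ such that
\begin{enumerate}
\item[$(*)_i$] no flat $T$ with $x\in T\subset Z$ is spanned by all $A_a$ with
$a\neq i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $\rho(Z)$. By hypothesis some $A_h$ does not span $Z$. Put
$Z'=\cl(A_h\cap Z)$. Every flat contained in $Z$ and spanned by $A_h$ lies in
$Z'$, and this remains so after a redistribution inside $Z'$. If
$x\notin Z'$, then $(*)_i$ holds for all $i\neq h$. If $x\in Z'$, then the
induction hypothesis, applied to $Z'$ and $A_h$, lets us achieve $(*)_i$ for
some $i\neq h$. Thus we are done unless $(*)_c$ holds, which we now assume.

For $b\neq c$ put $X_b=A_b\cap Z$. By Proposition \ref{classical}(b) there is
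$Y_b\subset A_c$ such that $(A_b\setminus X_b)\cup Y_b$ and
$A^b=(A_c\setminus Y_b)\cup X_b$ are bases. Since $|X_b|=|Y_b|$ and
$|A^b\cap Z|\leq\rho(Z)=|A_c\cap Z|$, we have $Y_b\subset Z$. So replacing
$A_b$ and $A_c$ by these two bases is a redistribution inside $Z$. If it does
not achieve $(*)_b$, then there is a flat $T_b$ with $x\in T_b\subset Z$ which
is spanned by $A^b$ and by all $A_a$ with $a\neq b,c$.

Suppose this happens for two distinct indices $b,b'\neq c$, and put
$T=T_b\cap T_{b'}$. Each $A_a$ with $a\neq b,b',c$ spans $T$. The flat $T_{b'}$
is the closure of a subset of $X_b\subset A^b$, and $T_b$ is the closure of a
subset of $A^b$. Hence $T$ is the closure of a subset of $X_b$, so $A_b$ spans
$T$. By symmetry so does $A_{b'}$. This contradicts $(*)_c$. As $t\geq3$, some
$b\neq c$ therefore achieves $(*)_b$.
\end{proof}

\begin{Corollary}
\label{link}
Let $t\geq2$ and let $w,w'\in tB$ be adjacent. Then there is $z\in(t-2)B$ with
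$w-z\in2B$ and $w'-z\in2B$.
\end{Corollary}

\begin{proof}
By induction it suffices to find, for $t\geq3$, a vector $u\in B$ with
$w-u,\,w'-u\in(t-1)B$. Let $w'=w+\eps_l-\eps_m$. In the matroid $M(w+\eps_l)$
choose $x\in E_l$ and $y\in E_m$. Both $E-x$ and $E-y$ are disjoint unions of
$t$ bases. Write $E-x=A_1\cup\cdots\cup A_t$ with $y\in A_1$, and put
$Z=\cl(A_1-y)$. If $x\notin Z$, take $u=\pi(A_2)$.

Let $x\in Z$. A flat $T$ with $x\in T\subset Z$ spanned by all $A_a$ would
contain $t\rho(T)+1$ elements of $E-y$, which is impossible. So by Lemma
\ref{idle} we may assume $(*)_i$ for some $i\neq1$, and we still have
$Z=\cl(A_1-y)$. Suppose a flat $T$ contains more than $(t-1)\rho(T)$ elements
of $(E-y)\setminus A_i$. Then $x\in T$, $y\notin T$, and all $A_a$ with
$a\neq i$ span $T$. In particular $A_1$ does, so $T\subset Z$, contrary to
$(*)_i$. By Proposition \ref{classical}(a) we can take $u=\pi(A_i)$.
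\end{proof}

The existence of a common base was conjectured by Laso\'n \cite{Lason} for all
$t\geq2$. Ercan \cite{Ercan} proved it when $3t\geq2r$, and showed that it
fails for $t=2$.

\section{Sparse configurations and their cycles}

The aim of this section is Proposition \ref{vanishing}. Fix an integer
$t\geq2$. Let $(a_e)_{e\in E}$ be a finite family of vectors spanning an
$\FF$-vector space $W$. For $G\subset E$ let $W_G$ be the span of the $a_e$
with $e\in G$, and put
\[
\sigma(G)=t\dim W_G-(t-1)|G|.
\]
This function is submodular. We call the family a {\em sparse configuration}
if $\sigma(G)\geq1$ for all $G\neq\emptyset$. In that case
\[
\rk G=\min\{\sigma(G') : G\subset G'\subset E\}
\]
is nondecreasing and submodular, vanishes at $\emptyset$ and equals $1$ on
singletons. So it is the rank function of a loopless matroid $D$ on $E$. We
have $\sigma\geq\rk$, with equality on the flats of $D$, since a set $G'$
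attaining the minimum lies in the closure of $G$. Flats of rank $1$ and $2$
are called {\em points} and {\em lines}.

If $G_0$ is a flat, then the images in $W/W_{G_0}$ of the $a_e$ with
$e\notin G_0$ have the function $G\mapsto\sigma(G\cup G_0)-\sigma(G_0)$. They
form a sparse configuration with matroid $D/G_0$.

\begin{Lemma}
\label{three}
If $p_1,\ldots,p_m$ are distinct points and $m\leq3$, then the sum of the
spaces $W_{p_i}$ is direct and $\sigma(p_1\cup\cdots\cup p_m)=m$.
\end{Lemma}

\begin{proof}
Let $m\geq2$ and $c=\sum\dim W_{p_i}-\dim\sum W_{p_i}$. Distinct points are
disjoint, so $m-tc=\sigma(p_1\cup\cdots\cup p_m)\geq2$. As $t\geq2$, this forces
$c=0$.
\end{proof}

\begin{Lemma}
\label{lines}
Let $\cG$ be a nonempty set of lines, and let four points be marked on each of
them. Then at least four marked points lie on only one line of $\cG$.
\end{Lemma}

\begin{proof}
The degree of a point is the number of lines of $\cG$ through it, and a
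{\em pin} is a point of degree at least $2$. Call $\cG$ {\em open} if it can be
ordered as $G_1,\ldots,G_N$ so that, for each $i$, the number $k_i$ of points
of $G_i$ lying on an earlier line is at most $3$.

Let $\cG$ be open, and let $s$ be the number of marked points which are not
pins. Then
\[
\sum_ik_i=\sum_{\text{pins }p}(\deg p-1)
\geq\frac12\sum_{\text{pins }p}\deg p\geq\frac{4N-s}{2}.
\]
The line $G_i$ meets the union of the earlier lines in a union of $k_i$ points.
Hence submodularity and Lemma \ref{three} give
\[
\rk(G_1\cup\cdots\cup G_N)\leq\sigma(G_1\cup\cdots\cup G_N)
\leq\sum_i(2-k_i)\leq s/2.
\]
Thus $s\geq4$, and $s\geq6$ if $N\geq2$.

It remains to see that every set of lines is open. Let $\cG$ be a minimal one
which is not. Each of its lines has at least four pins, since otherwise it
could be put last. In particular $|\cG|\geq5$. Delete any line, and let $G$ be
the last line in an ordering which shows that the rest is open. Then $G$ has
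at most four pins of $\cG$. Now mark four pins of $\cG$ on each line of the
open set $\cG\setminus\{G\}$. A marked point which is not a pin of this set is
a pin of $\cG$ on $G$. So $s\leq4$ for $\cG\setminus\{G\}$, whereas we have
shown that $s\geq6$.
\end{proof}

Let $S=\Sym W$, and let $\pp_G$ be the ideal of $S$ generated by $W_G$. Let
$j\geq1$ be the rank of $D$. A {\em flag} is a chain of flats
$\Gamma=(G_1\subset\cdots\subset G_j=E)$ with $\rk G_i=i$.

\begin{Definition}
A {\em cycle of degree $m$} is a function $z$ from the flags to $S_m$ such
that, for each flag $\Gamma$ and each $i<j$, the sum of $z$ over all flags
which agree with $\Gamma$ outside position $i$ is zero.
\end{Definition}

Let $z\neq0$ be a cycle, and let $\Sigma$ be the set of those points which
begin a flag in the support of $z$. Then $\Sigma$ spans $D$. Indeed, if
$z(\Gamma)\neq0$ and $i\geq2$, then another flag in the support differs from
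$\Gamma$ only in position $i-1$. So induction on $i$ shows that $G_i$ is a join
of points of $\Sigma$.

If $j\geq2$ and $p\in\Sigma$, we can {\em contract $z$ at $p$} as follows. Let
$b$ be the largest integer such that $z(\Gamma)\in\pp_p^b$ for all $\Gamma$
beginning with $p$. Take the classes of these values in
\[
\pp_p^b/\pp_p^{b+1}=\Sym^b(W_p)\otimes\Sym(W/W_p),
\]
and apply to the first factor a linear form which does not kill all of them.
The result is a nonzero cycle $z'$ of degree $m-b$ for $D/p$. Using a basis of
$W$ adapted to $W_p\subset W_G$ one sees that
\begin{equation}
\label{order}
z(p,G,\ldots)\in\pp_G^{b+c}\quad\text{implies}\quad
z'(G\setminus p,\ldots)\in\pp_{G\setminus p}^{c}.
\end{equation}
We say that $z$ has {\em order at least $c$} at a point $q$ if
$z(\Gamma)\in\pp_q^c$ for all $\Gamma$ beginning with $q$.

\begin{Lemma}
\label{degree}
Let $z\neq0$ be a cycle of degree $m$ and let $F$ be a flat. Suppose that $z$
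has order at least $2$ at all points outside $F$, with the possible exception
of one point $g$ outside $F$ at which it has order at least $1$. Then
$m\geq j-\rk F$.
\end{Lemma}

\begin{proof}
We use induction on $j$, and we may assume $F\neq E$. Some point of $\Sigma$
lies outside $F$, so $m\geq1$. Hence we may assume $j-\rk F\geq2$. Then at
least two points of $\Sigma$ lie outside $F$.

Call a line {\em long} if it is disjoint from $F$ and contains at least four
points of $\Sigma$. There is a point $p\in\Sigma$ outside $F$, different from
$g$, which lies on at most one long line. This is clear if there are no long
lines, and otherwise it follows from Lemma \ref{lines}. Contract $z$ at $p$;
here $b\geq2$. Let $F'$ be the join of $F$, of $p$, and of the long line
through $p$ if there is one. Then $\rk F'\leq\rk F+2$.

Let $G$ be a line through $p$ which is not contained in $F'$. It is disjoint
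from $F$ and is not long. So it contains at most two points $q\neq p$ of
$\Sigma$. Let $W'$ be the sum of their spaces $W_q$. Put $c=1$ if $g\subset G$,
and $c=2$ otherwise. Then
\[
z(p,G,\ldots)=-\sum_{q\neq p}z(q,G,\ldots)\in(W'S)^c.
\]
By Lemma \ref{three} we have $W_p\cap W'=0$, and therefore
$\pp_p^b\cap(W'S)^c\subset\pp_G^{b+c}$. By (\ref{order}), $z'$ has order at
least $c$ at the point $G\setminus p$ of $D/p$.

At most one line through $p$ contains $g$. So the induction hypothesis applies
to $z'$ and the flat $F'\setminus p$, and gives
$m-2\geq m-b\geq(j-1)-(\rk F+1)$.
\end{proof}

\begin{Proposition}
\label{vanishing}
Let $j\geq3$, and let $z$ be a cycle of degree $j$ such that
$z(\Gamma)\in\pp_{G_1}^2\cap\pp_{G_2}^3$ for every flag $\Gamma$. Then $z=0$.
\end{Proposition}

\begin{proof}
Suppose $z\neq0$. Choose $p$ as in the preceding proof, with $F=\emptyset$ and
no exceptional point, and contract at $p$. We get a nonzero cycle $z'$ of degree
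$j-b$ for a matroid of rank $j-1$. It has order at least $2$ at all points,
except possibly at the point $g'$ given by the long line through $p$.

If $b=2$, then $z'$ has order at least $1$ at $g'$ by (\ref{order}), and Lemma
\ref{degree} with the empty flat yields $j-2\geq j-1$. If $b\geq3$, then Lemma
\ref{degree} with a flat of rank at most $1$ yields $j-3\geq j-2$. Both
inequalities are false.
\end{proof}

\section{The connectedness theorem for matroids}

Throughout this section $M$ is a matroid of rank $r$ whose ground set $E$ is a
disjoint union of $t+1$ bases. Let $\cQ$ be the set of those bases $A$ for
which $E\setminus A$ is a disjoint union of $t$ bases. Two bases are
{\em adjacent} if they have $r-1$ common elements. For $r\leq1$ the set $\cQ$ is
clearly connected, so we assume $r\geq2$.

\begin{Theorem}
\label{linear}
If $M$ is representable over a field and $t\geq2$, then $\cQ$ is connected.
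\end{Theorem}

We first set up the complexes needed for the proof. They were suggested by the
tautological bundles of Berget, Eur, Spink and Tseng \cite{BEST}, whose
cohomology is studied by Eur \cite{Eur}, but no geometry will be used.

Let $V=\FF^E$, with basis $(\eps_e)_{e\in E}$, and let $L\subset V$ be the row
space of a matrix representing $M$. Let $a_e$ be the image of $\eps_e$ in
$W=V/L$, and let $V_G$ be the span of the $\eps_e$ with $e\in G$. Since
$\dim(L\cap V_G)=r-\rho(E\setminus G)$, the function of Section 3 is
\[
\sigma(G)=|G|-t\bigl(r-\rho(E\setminus G)\bigr).
\]
Each base of $M$ has at least $r-\rho(E\setminus G)$ elements in $G$, and there
are $t+1$ disjoint bases. Hence the $a_e$ form a sparse configuration. By
Proposition \ref{classical}(a) its matroid $D$ is dual to the union of $t$
copies of $M$. Thus $D$ has rank $r$, and $\cQ$ is the set of common bases of
$M$ and $D$. Until the end of the proof of Theorem \ref{linear}, flats are
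flats of $D$, and $\gen I$ is the closure of $I$ in $D$.

Consider the Koszul complex
\[
\cK^i=\textstyle\bigwedge^{r-i}V\otimes S_i,\qquad
\delta=\sum_{e\in E}\iota_e\otimes a_e\colon\cK^i\to\cK^{i+1},
\]
where $\iota_e$ is contraction with the $e$th coordinate function. Writing
$V\cong L\oplus W$ shows that $H^0(\cK)=\bigwedge^rL$ and $H^i(\cK)=0$ for
$i>0$.

For a flat $G$ let $N_G\subset\cK$ be the subcomplex spanned by the products of
$r$ factors from $V$ and $W$ of which more than $\rk G$ lie in $V_G$ or $W_G$.
In other words,
\[
N_G=\bigoplus_{I\subset E}\eps_I\otimes N_G(I),\qquad
N_G(I)=S_{r-|I|}\cap\pp_G^{\,\rk G+1-|I\cap G|}.
\]
Here $\eps_I=\bigwedge_{e\in I}\eps_e$ in a fixed order, and a power with
exponent $\leq0$ is $S$. Note that $N_E=0$. For a chain $\gamma$ of nonempty
flats put $N_\gamma=\bigcap_{G\in\gamma}N_G$, the empty chain giving $\cK$. Let
\[
C_q=\bigoplus_{|\gamma|=q}N_\gamma\,[\gamma],
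\]
and let $\partial\colon C_q\to C_{q-1}$ be the simplicial boundary map. It
commutes with $\delta$. Write $C_q^i$ for the part of $C_q$ with coefficients
in $\cK^i$. The complex $(C_\bullet^i,\partial)$ is the direct sum, over the
sets $I$ with $|I|=r-i$, of the complexes $C(I)$ with coefficients
$N_\gamma(I)=\bigcap_{G\in\gamma}N_G(I)$.

For $I$ independent in $D$ we also define a complex $\bar C(I)$. It is built in
the same way on the chains of nonempty proper flats of $D/\gen I$, the
coefficient space of a chain $\gamma$ being
\[
\Sym^{r-|I|}(W/W_{\gen I})\cap\bigcap_{G\in\gamma}\pp_G^{\,\rk G+1},
\]
where ranks and ideals refer to the contracted configuration.

\begin{Lemma}
\label{complexes}
{\em (a)} Each complex $(C_q,\delta)$ is exact in positive degrees.

{\em (b)} If $I$ is dependent in $D$, then $C(I)$ is exact.

{\em (c)} If $I$ is independent in $D$, then there is a quasi-isomorphism
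$C(I)\to\bar C(I)$. On chains of flats containing $I$, it discards the chains
in which $\gen I$ occurs and reduces the other coefficients modulo
$\pp_{\gen I}$.

{\em (d)} $H_{i-1}(C_\bullet^i,\partial)=0$ for $i\geq3$.
\end{Lemma}

\begin{proof}
(a) Given $\gamma$, choose a basis of $V$ such that $L$ and all $V_G$ with
$G\in\gamma$ are spanned by parts of it. The basis vectors outside $L$ map to a
basis of $W$. This grades $\cK$ by $\ZZ^{|E|}$, compatibly with $\delta$, and
$N_\gamma$ is a sum of graded components. So $N_\gamma$ is a direct summand of
the complex $\cK$.

(b), (c) Put $G^+=\gen{G\cup I}$. Since $\rk G^+-|I|\leq\rk G-|I\cap G|$, we
have $N_G(I)\subset N_{G^+}(I)$. Hence $G\mapsto G^+$ induces a retraction of
$C(I)$ onto the subcomplex $C'$ of chains of flats containing $I$. Here chains
with a repetition count as zero. By the same inclusion the prism operator
\[
[G_1,\ldots,G_q]\mapsto
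\sum_{l=1}^q(-1)^{l-1}[G_1,\ldots,G_l,G_l^+,\ldots,G_q^+]
\]
is defined on $C(I)$. It shows that the retraction is a homotopy equivalence.

If $I=\emptyset$, then $C'=\bar C(I)$. Otherwise $\gen I$ is the smallest flat
occurring in $C'$. So the subcomplex $C''\subset C'$ with coefficients
$N_\gamma(I)\cap N_{\gen I}(I)$ is a cone, and is exact. If $I$ is dependent,
then $N_{\gen I}(I)=S_{r-|I|}$ and $C''=C'$. If $I$ is independent, then
$N_{\gen I}(I)=S_{r-|I|}\cap\pp_{\gen I}$ and $C'/C''=\bar C(I)$. For the last
equality note that the ideals $\pp_G$ of a chain are generated by variables in
suitable coordinates.

(d) Let $I$ be independent with $|I|=r-i$. Then $D/\gen I$ has rank $i$, so
$\bar C(I)$ ends in degree $i-1$. Its homology there consists of cycles of
degree $i$ to which Proposition \ref{vanishing} applies. Now use (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
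Let $\omega=\sum\omega_A\eps_A$ generate $\bigwedge^rL$. Then $\delta\omega=0$,
and $\omega_A\neq0$ exactly when $A$ is a base of $M$. Let $\cC$ be a connected
component of $\cQ$ and put
\[
z_0=\eta=\sum_{A\in\cC}\omega_A\eps_A\in C_0^0.
\]
We construct elements $z_i\in C_i^i$ with $\partial z_i=\delta z_{i-1}$ for
$1\leq i\leq r$.

\medskip
\noindent
First step. Write $\delta\eta=\sum_{|I|=r-1}\eps_I\otimes y_I$, so that
$y_I=\sum_{e\notin I}\pm\eta_{I+e}a_e$. Let $I$ be independent in $D$. The members of
$\cQ$ containing $I$ are pairwise adjacent. Hence there is $c\in\{0,1\}$ with
$\eta_{I+e}=c\,\omega_{I+e}$ for all $e\notin\gen I$. As $\delta\omega=0$, it
follows that $y_I\in W_{\gen I}=N_{\gen I}(I)$. For dependent $I$ we have
$y_I\in S_1=N_{\gen I}(I)$ as well. So we can take
\[
z_1=\sum_I(\eps_I\otimes y_I)\,[\gen I].
\]

\medskip
\noindent
Second step. We have $\partial\delta z_1=\delta\delta\eta=0$. By Lemma
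\ref{complexes}(b) and (c), the element $z_2$ exists if, for each $J$ independent
in $D$ with $|J|=r-2$, the $J$-component of $\delta z_1$ maps to zero in
$\bar C(J)$.

Let $\eta(e,f)$ and $\omega(e,f)$ be the coefficients of $\eps_J$ in
$\iota_e\iota_f\eta$ and $\iota_e\iota_f\omega$. They are alternating in $e$
and $f$. We work in the contraction by $\gen J$, which has rank $2$. The image
in question is $\sum_p\zeta_p[p]$, summed over the points $p$, where
\[
\zeta_p=\sum_{e\in p}a_e\sum_f\eta(e,f)a_f.
\]
The inner sum is $\pm y_{J+e}$, so $\zeta_p\in\Sym^2W_p$ by the first step.
Moreover $\sum_p\zeta_p=0$.

Suppose first that all members of $\cQ$ containing $J$ lie in $\cC$. Then
$\eta(e,f)=\omega(e,f)$ if $e$ and $f$ lie in distinct points, and
$\eta(e,f)=0$ if they lie in the same point. Since $\sum_f\omega(e,f)a_f=0$, we
get
\[
\zeta_p=-\sum_{e,f\in p}\omega(e,f)a_ea_f=0.
\]

Suppose next that $J+e_0+f_0\in\cQ\setminus\cC$. Let $\eta(e,f)\neq0$, that is,
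$J+e+f\in\cC$. Then $e\neq e_0,f_0$. Neither $J+e+e_0$ nor $J+e+f_0$ lies in
$\cQ$, since it would join two components. But one of these two sets is a base
of $M$. That set is not a base of $D$, so $e$ lies in the point $p_0$ containing
$e_0$ or in the point $q_0$ containing $f_0$. Thus $\zeta_p=0$ for
$p\neq p_0,q_0$, and $\zeta_{p_0}=-\zeta_{q_0}$. Lemma \ref{three} gives
$W_{p_0}\cap W_{q_0}=0$, so these two terms vanish too.

\medskip
\noindent
Third step. For $i\geq3$ we have $\partial\delta z_{i-1}=\delta\delta z_{i-2}=0$,
and $z_i$ exists by Lemma \ref{complexes}(d).

\medskip
We now go back down, and find $x_i\in C_i^{i-1}$ with
$z_i-\partial x_{i+1}=\delta x_i$ for $i=r,\ldots,1$, where $x_{r+1}=0$. Since
$\cK^{r+1}=0$, we have $\delta z_r=0$. Once $x_i$ is found,
\[
\delta(z_{i-1}-\partial x_i)=\partial z_i-\partial(z_i-\partial x_{i+1})=0.
\]
So Lemma \ref{complexes}(a) provides all the $x_i$, and in the end
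$\delta(\eta-\partial x_1)=0$. This means that $\eta-\partial x_1=c\,\omega$ for
some $c\in\FF$.

The element $\partial x_1$ involves only those $\eps_A$ for which
$|A\cap G|>\rk G$ for some flat $G$, and such a set $A$ is not a base of $D$.
Hence $\eta_A=c\,\omega_A$ for all $A\in\cQ$. Taking $A\in\cC$ gives $c=1$, and
therefore $\cC=\cQ$.
\end{proof}

For large $t$ the representation can be dispensed with.

\begin{Theorem}
\label{general}
If $M$ is an arbitrary matroid and $t\geq r^2$, then $\cQ$ is connected.
\end{Theorem}

\begin{proof}
In this proof flats are flats of $M$. The function $h(X)=|X|-t\rho(X)$ is
supermodular. Call $X$ {\em dense} if $h(X')<h(X)$ for all proper subsets $X'$
of $X$, and let $\cE$ be the set of dense flats. As $M$ has no loops,
$\emptyset\in\cE$. If $X$ is dense and $X\not\subset Y$, then
$h(Y\cup X)\geq h(Y)+h(X)-h(X\cap Y)>h(Y)$. Also $h(\cl Y)>h(Y)$ unless $Y$ is a
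flat. It follows that the closure of a union of dense sets belongs to $\cE$.

By Proposition \ref{classical}(a), a base $A$ lies in $\cQ$ if and only if
$|A\cap X|\geq h(X)$ for all $X$. A minimal set violating this inequality is
dense, and its closure violates it too. So it is enough to test the flats
$X\in\cE$.

We claim that some base $A_0$ spans all members of $\cE$. Fix a partition of
$E$ into bases $A_1,\ldots,A_{t+1}$. The number of these bases which do not
span a given $T\in\cE$ is at most
\[
\sum_a\bigl(\rho(T)-|A_a\cap T|\bigr)=\rho(T)-h(T)\leq r-1.
\]
Put $Z_0=E$. As long as $Z_{i-1}\neq\emptyset$, let $Y_i$ be maximal among the
members of $\cE$ which do not contain $Z_{i-1}$, and put $Z_i=Z_{i-1}\cap Y_i$.
This stops after at most $r$ steps. Let $T\in\cE$. Since $(r+1)(r-1)<t+1$, some
$A_a$ spans $T$ and all $Y_i$. Given $e\in A_a\setminus T$, take the first $i$
with $e\notin Y_i$. Then $e\in Z_{i-1}$ and $e\notin\cl(T\cup Y_i)\in\cE$, so
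$T\subset Y_i$ by maximality. Thus $T$ and the intersection of those $Y_i$ which
contain $T$ have the same elements in $A_a$. Both flats are spanned by $A_a$,
so they are equal. Hence any base $A_0$ spanning all $Y_i$ is as claimed.

Give $e\in E$ the weight $|\{T\in\cE:e\in T\}|$, so that a base $A$ has weight
$\sum_{T\in\cE}|A\cap T|$. The bases of maximal weight are those which span all
members of $\cE$. They lie in $\cQ$, because $\rho\geq h$. They are the bases of
a matroid, so they form a connected set. It remains to show that any other
$A\in\cQ$ is adjacent to a member of $\cQ$ of larger weight.

Among the intersections of members of $\cE$ which $A$ does not span, let $Z$ be
minimal. Put $Z'=\cl(A\cap Z)$ and choose $e\in(A_0\cap Z)\setminus Z'$. Let
$Y\in\cE$ be the closure of the union of all members of $\cE$ which avoid $e$.
Then $Y\subset\cl(A_0-e)$, so $e\notin Y$. By minimality $A$ spans $Y\cap Z$,
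whence $Y\cap Z\subset Z'$. Since $A_0$ spans $Y$ and $Z$,
\[
\rho(Y\cup Z)-\rho(Y\cup Z')\geq
\bigl(\rho(Y)+\rho(Z)-\rho(Y\cap Z)\bigr)-
\bigl(\rho(Y)+\rho(Z')-\rho(Y\cap Z)\bigr).
\]
The right hand side is $\rho(Z)-\rho(Z')$. So a subset of $Z$ which is
independent modulo $Z'$ is independent modulo $Y\cup Z'$. In particular
$e\notin\cl(Y\cup Z')$.

The circuit in $A+e$ therefore contains an element $f\in A\setminus(Y\cup Z)$.
Every member of $\cE$ containing $f$ contains $e$, and some member of $\cE$
contains $Z$ but not $f$. Hence the base $A+e-f$ lies in $\cQ$ and has larger
weight than $A$.
\end{proof}

\section{Multiples of discrete polymatroids and their relations}

Let $P$ be a discrete polymatroid with set of bases $B$. For $a,b\geq1$ and
$w\in(a+b)B$ put
\[
Q_{a,b}(w)=\{u\in aB : w-u\in bB\}.
\]

\begin{Theorem}
\label{connected}
Let $d\geq2$, and let $P$ be a discrete polymatroid which is representable over
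some field, or has rank at most $\sqrt d$, or is a sum of such polymatroids.
Then $Q_{a,b}(w)$ is connected whenever $\max\{a,b\}\geq d$.
\end{Theorem}

\begin{proof}
By the symmetry $u\mapsto w-u$ we may assume $b\geq d$. First let $a=1$. Then
$Q_{1,b}(w)=\pi(\cQ)$, where $\cQ$ belongs to the matroid $M(w)$ and to $t=b$.
So Theorems \ref{linear} and \ref{general} apply if $P$ is representable or has
rank at most $\sqrt d$.

Next we show that, for fixed $b\geq2$, the connectedness of all sets
$Q_{1,b}(w)$ passes from $P_1$ and $P_2$ to $P_1+P_2$. If $P_1$ and $P_2$ are
placed on disjoint ground sets, this holds because $Q_{1,b}(w)$ is then a
product. We identify the two ground sets one element at a time. By Proposition
\ref{sum} each stage is a discrete polymatroid. Each step replaces the current
set of bases $B'$ by $\varphi(B')$, where $\varphi$ adds two coordinates. The set
$Q_{1,b}(w)$ of $\varphi(B')$ is the union of the connected sets
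$\varphi(Q_{1,b}(w'))$, where $w'\in(b+1)B'$ and $\varphi(w')=w$. By Proposition
\ref{sum} these vectors $w'$ are the lattice points of a segment, and
consecutive ones are adjacent. As $b+1\geq3$, Corollary \ref{link} shows that
consecutive sets $Q_{1,b}(w')$ intersect. So the union is connected.

Finally let $a\geq2$. The set $Q_{a,b}(w)$ is the union of the sets
\[
u+Q_{a-1,b}(w-u),\qquad u\in Q_{1,a+b-1}(w).
\]
These are connected by induction on $a$, and so is the index set. Let $u$ and
$u'$ be adjacent indices. Corollary \ref{link} gives $z\in(a+b-3)B$ with
$w-u-z,\,w-u'-z\in2B$. Write $z=z_1+z_2$ with $z_1\in(a-1)B$ and
$z_2\in(b-2)B$. Then $u+z_1$ and $u'+z_1$ are adjacent, and they lie in the sets
indexed by $u$ and $u'$.
\end{proof}

A symmetric exchange is subject to the inequalities $u(i)>v(i)$ and
$u(j)<v(j)$. It is known that these can be ignored (compare \cite{LM} and
\cite{Nicklasson}). We include the short argument.

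\begin{Lemma}
\label{proper}
Let $u$, $v$, $u'=u-\eps_i+\eps_j$ and $v'=v+\eps_i-\eps_j$ be bases of a
discrete polymatroid, where $i\neq j$. Then $(u,v)$ and $(u',v')$ are joined by
at most two symmetric exchanges, each performed forwards or backwards.
\end{Lemma}

\begin{proof}
If $u(i)>v(i)$ and $u(j)<v(j)$, the step is a symmetric exchange. If both
inequalities fail, its reverse is one. Interchanging $u$ with $v$ and $i$ with
$j$ if necessary, we may thus assume $u(i)>v(i)$ and $u(j)\geq v(j)$. Then
$u'(j)>v'(j)$. By \cite[Theorem 4.1]{HH} there is a symmetric exchange
\[
(u',v')\to(u'-\eps_j+\eps_l,\,v'+\eps_j-\eps_l)
=(u-\eps_i+\eps_l,\,v+\eps_i-\eps_l)
\]
with $u'(l)<v'(l)$. If $l=i$, it leads to $(u,v)$. Otherwise $u(l)<v(l)$, and
the same pair arises from $(u,v)$ by a symmetric exchange.
\end{proof}

In a sequence of bases, a symmetric exchange may be performed, forwards or
backwards, on any two members. We can now prove our main result.

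\begin{Theorem}
\label{main}
Let $d\geq 2$, and let $P$ be a discrete polymatroid which is representable
over some field, or has rank at most $\sqrt d$, or is a sum of such
polymatroids. Then any two sequences of $k$ bases of $dP$ with the same sum can
be transformed into each other by symmetric exchanges. In particular, $I_{dB}$
is generated by symmetric exchange relations.
\end{Theorem}

\begin{proof}
As in \cite{Blasiak} and \cite{Lason}, we argue by induction on $k$, keeping
one base fixed. The case $k=1$ is trivial. Let $k\geq2$, and let $w$ be the
common sum. By induction, sequences with the same first member can be
transformed into each other. The possible first members form the set
$Q_{d,(k-1)d}(w)$, which is connected by Theorem \ref{connected}. So it
suffices, for adjacent vectors $u_1$ and $u_1'$ in this set, to join one
sequence beginning with $u_1$ to one beginning with $u_1'$.

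By Corollary \ref{link} there is $z\in((k-1)d-2)B$ with
$w-u_1-z,\,w-u_1'-z\in2B$. Since $d\geq2$, we can write
$z=z'+u_3+\cdots+u_k$ with $z'\in(d-2)B$ and $u_3,\ldots,u_k\in dB$. Then
\[
u_2=w-u_1-z+z'\quad\text{and}\quad u_2'=w-u_1'-z+z'
\]
belong to $dB$, and Lemma \ref{proper} joins $(u_1,u_2,u_3,\ldots,u_k)$ to
$(u_1',u_2',u_3,\ldots,u_k)$.

The last assertion follows because $I_{dB}$ is spanned by the binomials
$x_{u_1}\cdots x_{u_k}-x_{v_1}\cdots x_{v_k}$ with $\sum u_l=\sum v_l$.
\end{proof}

\begin{Example}
(a) Let $P$ be Larson's binary matroid of rank $9$ on $18$ elements
\cite[Example 1.4]{Larson}. By \cite[Theorem 1.5]{Larson}, the set
$Q_{1,1}(1,\ldots,1)$ is disconnected and the symmetric exchange relations do
not generate $I_B$. So $d=1$ cannot be allowed in Theorem \ref{connected} or in
Theorem \ref{main}.

(b) The summands in Theorem \ref{main} may be represented over different
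fields. For instance, the theorem applies for all $d\geq2$ to any sum of copies
of the Fano and the non-Fano matroid, placed on arbitrary subsets of $[n]$. Such
a sum need not be representable over any field.
\end{Example}

Representability enters our arguments only through Theorem \ref{linear}. A proof
of that theorem for all matroids would thus give Theorem \ref{main} for every
discrete polymatroid and every $d\geq2$. We leave this question open.

\begin{thebibliography}{99}

\bibitem{BEST} A.\ Berget, C.\ Eur, H.\ Spink and D.\ Tseng,
Tautological classes of matroids, arXiv:2103.08021.

\bibitem{Blasiak} J.\ Blasiak, The toric ideal of a graphic matroid is
generated by quadrics, {\em Combinatorica} {\bf 28} (2008), 283 -- 297.

\bibitem{Ercan} E.\ Ercan, White's conjecture, exchange defects and sharp
Gr\"obner bounds for matroids, preprint (2026), arXiv:2612.02473.

\bibitem{Eur} C.\ Eur, Cohomologies of tautological bundles of matroids,
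arXiv:2307.04813.

\bibitem{Greene} C.\ Greene, A multiple exchange property for bases,
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 39} (1973), 45 -- 50.

\bibitem{HH} J.\ Herzog and T.\ Hibi, Discrete polymatroids,
{\em J.\ Algebraic Combin.} {\bf 16} (2002), 239 -- 268; arXiv:math/0307236.

\bibitem{Larson} M.\ Larson, Counterexamples to two conjectures about matroids,
preprint (2026), arXiv:2607.02208.

\bibitem{Lason} M.\ Laso\'n, On the toric ideals of matroids of a fixed rank,
{\em Selecta Math.\ (N.S.)} {\bf 27} (2021).

\bibitem{LM} M.\ Laso\'n and M.\ Micha{\l}ek, On the toric ideal of a matroid,
{\em Adv.\ Math.} {\bf 259} (2014), 1 -- 12.

\bibitem{Nicklasson} L.\ Nicklasson, Products of polymatroids with the strong
exchange property, arXiv:2101.03081.

\bibitem{Oxley} J.\ G.\ Oxley, ``Matroid Theory,'' Oxford University Press,
Oxford, 1992.

\bibitem{Welsh} D.\ J.\ A.\ Welsh, ``Matroid Theory,'' Academic Press, London,
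1976.

\bibitem{White} N.\ White, A unique exchange property for bases,
{\em Linear Algebra Appl.} {\bf 31} (1980), 81 -- 91.

\end{thebibliography}
\end{document}
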